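\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\ra}{\rightarrow}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\newtheorem{prob}[theo]{Problem}

\title{\Large Density of integral points on Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix a smooth projective variety $X$ over a number field and an effective
divisor $D$ on it. Integral points on $(X,D)$ are called potentially dense
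if they are Zariski dense on a model of $X\setminus D$ over some ring of
$S$-integers, in some finite extension of the ground field. This is expected
when $D$ is anticanonical and mildly singular. Such pairs lie on the border
of the range where Vojta's conjecture forbids density.

For Del Pezzo surfaces the question is settled. Following work of Silverman
\cite{Si} and Beukers \cite{Be1,Be2}, Hassett and Tschinkel proved potential
density when $X$ has degree at least three and $D$ is a smooth anticanonical
curve \cite[Theorem 7.2]{HT}. Their published version covers all degrees.
Coccia \cite{Co2} treated singular $D$, and proved the Hilbert property when
$X\setminus D$ is simply connected. The next case is that of a Fano threefold
with a K3 surface removed. The anticanonical results for Fano threefolds
that we know of \cite{CZu,Te} all require a reducible boundary.

Here we prove potential density for {\em every} smooth Fano threefold of
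Picard rank at least three, and for every member of sixteen families of rank
two, when $D$ is a general anticanonical K3 surface
(Theorem~\ref{theo:main}). This accounts for 68 of the 105 families of Fano
threefolds. In 61 of them $D$ may be any smooth anticanonical divisor. In
56, including all those of rank at least four, it may be any log canonical
one. We also obtain cases of Picard rank one, where there is no fibration
at all: the Mukai--Umemura threefold minus a general anticanonical surface,
and the quintic Del Pezzo threefold minus certain smooth ones
(Theorem~\ref{theo:rankone}). The complement of a smooth quartic in $\bP^3$
remains open.

In arbitrary dimension we prove the weak Hilbert property for varieties with
sufficiently many conic bundles, after removing any anticanonical divisor
and any subset of codimension two (Theorem~\ref{theo:whp}). This applies to
complete flag varieties and to all Fano fourfolds of Picard rank greater
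than twelve. For Del Pezzo surfaces of degree at most six, it extends
Coccia's theorem to complements that are punctured or not simply connected.

Section~\ref{sect:gen} fixes definitions. Section~\ref{sect:conic} contains
the arithmetic, namely the propagation of integral points along rational
curves with two points at infinity. Section~\ref{sect:three} applies this to
threefolds. The Mori--Mukai classification reduces the problem to a short
list of varieties, and on most of these the task is to find a surface with
dense integral points which is transverse to a family of such curves.

The use of conic bundles and multisections for integral points comes from
\cite{Be1,Be2,HT}. Alternating between fibrations to obtain Hilbert-type
properties is an idea of Corvaja and Zannier \cite{CZa}, adapted to conics
by Coccia \cite{Co1,Co2} and Streeter \cite{St}.

\section{Generalities}\label{sect:gen}

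\subsection{Integral points}

Varieties are irreducible and, unless stated otherwise, are taken over
$\overline{\bQ}$. We write $K$ for a number field over which the data at hand
are defined, and $S$ for a finite set of places of $K$ containing the
archimedean ones. For a finite place $v$, let $\fo_v$ be the valuation ring
of $K_v$.

A {\em model} of a variety $U$ is a separated $\cO_S$-scheme $\cU$ of finite
type with generic fiber $U$. A point of $U(K)$ is {\em integral} if it lies in
$\cU(\cO_S)$, or equivalently in $\cU(\fo_v)$ for all $v\notin S$. We call $U$
{\em potentially dense} if integral points are Zariski dense for some $K$,
$S$ and $\cU$. After enlarging $K$ and $S$, any given point becomes integral
and any given morphism extends to models. In particular, if $U'\ra U$ is a
dominant morphism and $U'$ is potentially dense, then so is $U$. Products of
copies of $\bA^1$ and $\bG_m$ are potentially dense.

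Since we are free to enlarge them, {\em we always assume that $K$ has a
complex place and that $|S|\ge2$.}

\begin{dfn}[cf.\ \cite{CZa,Co2}]
Let $U$ be smooth. A {\em ramified cover} is a finite surjective
$K$-morphism $\psi:Y\ra U$ which is not \'etale, with $Y$ a normal integral
$K$-scheme. We say that $U$ has the {\em potential weak Hilbert property} if
there are $K$, $S$ and $\cU$ such that
$$\cU(\cO_S)\setminus\bigcup_j\psi_j(Y_j(K))$$
is Zariski dense for every finite collection of ramified covers $\psi_j$.
\end{dfn}

\subsection{Anticanonical pairs}

Anticanonical divisors are always effective. We use the following standard
facts about a log canonical pair $(X,D)$ with $X$ smooth. The divisor $D$ is
reduced, and if $X$ is a surface then $D$ has at worst nodes. The restriction
of the pair to a general fiber of a morphism is log canonical. If $D=E+D'$
with $E$ a smooth prime divisor, then $(E,D'|_E)$ is log canonical.

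\begin{prop}\label{prop:bir}
Let $h:X\ra Y$ be a birational morphism of smooth projective varieties, let
$D\in|-K_X|$, and put $D_Y=h_*D\in|-K_Y|$. If $(X,D)$ is log canonical, then
so is $(Y,D_Y)$. If $Y\setminus D_Y$ is potentially dense, then so is
$X\setminus D$.
\end{prop}

\begin{proof}
Take a rational form of top degree whose divisor on $X$ is $-D$. Its divisor
on $Y$ is $-D_Y$. Hence $K_X+D=h^*(K_Y+D_Y)$, which gives the first claim.
Equivalently $h^*D_Y=D+R$, where the ramification divisor $R$ is supported on
the whole exceptional locus. Thus $Y\setminus D_Y$ is isomorphic to an open
subset of $X\setminus D$.
\end{proof}

\section{Conic bundles and integral points}\label{sect:conic}

\subsection{Curves}

A {\em Pell curve} is a smooth curve which is geometrically isomorphic to
$\bP^1$ minus at most two points. Part (a) of the next statement is known;
see \cite{Be1}, \cite[\S6.2]{HT}, and \cite{Co2} for the role of the complex
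place. Part (b) is a variant of Hilbert irreducibility for tori
(cf.\ \cite{Za}).

\begin{prop}\label{prop:curve}
Fix a model $\cU$ of $U$. Let $C$ be a Pell curve over $K$, let
$\varphi:C\ra U$ be a $K$-morphism, and let $P\in C(K)$ have integral image.
\begin{enumerate}
\item[(a)] Infinitely many points of $C(K)$ have integral image.
\item[(b)] Let $Y_1,\dots,Y_k\ra C$ be finite $K$-morphisms. Suppose that for
each $j$, either $P$ does not lift to $Y_j(K)$, or $Y_j$ is a smooth curve all
of whose geometric components are ramified over $C$. Then infinitely many of
the points in (a) lift to none of the sets $Y_j(K)$.
\end{enumerate}
\end{prop}

\begin{proof}
By deleting general $K$-points we may assume that $C$ has exactly two points
at infinity. This preserves the hypotheses of (b). Then $C$ is a torus $T$
with identity $P$. It is either $\bG_m$ or the norm one torus of a quadratic
extension $L/K$. Let $\Gamma\subset T(K)$ be the group of $S$-units of $K$,
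respectively the group of $S_L$-units of $L$ of norm one, where $S_L$ is the
set of places above $S$. Its rank is $|S|-1$, respectively $|S_L|-|S|$. Both
numbers are positive, the second because a complex place splits in $L$.

The morphism $\varphi$ extends to models away from finitely many places.
Hence $\varphi(\Gamma)\subset\cU(\fo_v)$ for all but finitely many $v\notin S$.
For each remaining $v\notin S$, the preimage of $\cU(\fo_v)$ is a neighborhood
of the identity in $T(K_v)$. Moreover $\Gamma$ lies in the maximal compact
subgroup of $T(K_v)$, which is profinite. So a subgroup $\Gamma'\subset\Gamma$
of finite index maps into $\cU(\cO_S)$. This proves (a).

For (b), replace the $Y_j$ by the normalizations of their reduced
one-dimensional components. This affects only finitely many points of $T$.
Discard the curves that are not geometrically connected, as they have no
$K$-points. Each remaining curve $Y$ is either ramified over $T$, or \'etale
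over $T$ with no $K$-point above $P$.

In the first case $Y$ has negative Euler characteristic. The points of $Y(K)$
above $\Gamma$ are integral on a model of $Y$, because $Y\ra T$ is finite. By
Siegel's theorem there are finitely many of them.

In the second case let $n$ be the degree. The pullback of $Y$ by the $n$-th
power map of $T$ is geometrically a disjoint union of copies of $T$. It is
therefore the product of $T$ with a finite \'etale $K$-scheme. Consequently,
for every $\gamma\in T(K)$, the fiber of $Y$ over $\gamma^n$ is isomorphic to
the fiber over $P$, and has no $K$-point.

Thus, for $N$ divisible by all the degrees, all but finitely many of the
points $\gamma^N$ with $\gamma\in\Gamma'$ satisfy (b).
\end{proof}

\subsection{The fibration method}

A {\em Pell fibration} is a smooth morphism of varieties whose nonempty
fibers are Pell curves. In Proposition~\ref{prop:curve} neither $K$ nor $S$
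depends on the curve, so it can be applied to all fibers at once.

\begin{prop}\label{prop:sat}
Fix a model of $U$. Let $\nu:V\ra U$ be a morphism and $f:V\ra B$ a Pell
fibration, both over $K$. Let $\Omega\subset V(K)$ be the set of points with
integral image in $U$. Then the Zariski closure of $\Omega$ is a union of
fibers of $f$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:curve}(a), $\Omega$ is dense in $f^{-1}(f(\Omega))$.
Since $f$ is open, the closure of this set is $f^{-1}(\overline{f(\Omega)})$.
\end{proof}

\begin{coro}\label{coro:fib}
Let $\nu:V\ra U$ be dominant and let $f:V\ra B$ be a Pell fibration. Let
$g:\Sigma\ra U$ be a morphism from a potentially dense variety. Suppose that
$g$ lifts to a rational map $\tilde g:\Sigma\dashrightarrow V$ with
$f\circ\tilde g$ dominant. Then $U$ is potentially dense.
\end{coro}

\begin{proof}
Choose $K$ and $S$ so that integral points are dense on $\Sigma$ and $g$
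extends to models. The integral points at which $\tilde g$ is defined map
into $\Omega$. Hence $f(\Omega)$ is dense in $B$, and $\Omega$ is dense in $V$
by Proposition~\ref{prop:sat}.
\end{proof}

A {\em conic bundle} on a smooth projective variety $X$ is a surjective
morphism $\pi:X\ra B$ with geometric generic fiber $\bP^1$. Let $D$ be an
effective divisor of degree two on the general fiber. By adjunction, any
anticanonical divisor has this property. Over a dense open subset of $B$, the
map $X\setminus D\ra B$ is a Pell fibration. This gives the following special
case (compare \cite[\S6.4]{HT} and \cite[Lemma 25]{LY} for surfaces).

\begin{coro}\label{coro:multi}
In this situation, suppose that some potentially dense variety has a morphism
to $X\setminus D$ whose image dominates $B$. Then $X\setminus D$ is
potentially dense.
\end{coro}

\subsection{Varieties with several conic bundles}

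\begin{dfn}
A smooth projective variety $X$ has {\em enough conic bundles} if there are
conic bundles $\pi_i:X\ra B_i$, $1\le i\le m$, such that every prime divisor
of $X$ dominates some $B_i$. Equivalently, every nonzero effective divisor
has positive degree on the general fiber of some $\pi_i$.
\end{dfn}

This holds, for instance, if the fiber classes span the space
$N_1(X)_{\bQ}$ of curves modulo numerical equivalence.

\begin{theo}\label{theo:whp}
Suppose that $X$ has enough conic bundles. Let $D$ be any anticanonical
divisor and let $Z\subset X$ be closed of codimension at least two. Then
$U=X\setminus(D\cup Z)$ has the potential weak Hilbert property. In
particular, it is potentially dense.
\end{theo}

\begin{proof}
The set $Z$ dominates no $B_i$. Choose a dense open subset
$B_i^\circ\subset B_i\setminus\pi_i(Z)$ over which $\pi_i$ is smooth with
fibers $\bP^1$. Then $U_i=\pi_i^{-1}(B_i^\circ)\setminus D$ is open in $U$, and
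$U_i\ra B_i^\circ$ is a Pell fibration. Put $U^\circ=\bigcap_iU_i$ and
$f_i=\pi_i|_{U^\circ}$. Call a closed subset of $U^\circ$ {\em saturated} if it
is a union of fibers of $f_i$ for each $i$.

{\em Step 1: a general point lies in no proper saturated subset.}
This is Campana's quotient construction \cite{Cam}. For $M\subset U^\circ$
closed and irreducible, put $s_i(M)=f_i^{-1}(\overline{f_i(M)})$. This set
contains $M$. It is irreducible, because $f_i$ is open with irreducible
fibers. Let $s=s_m\circ\dots\circ s_1$. Each application of $s$ raises the
dimension until the set is saturated. Hence $M_x=s^{\dim X}(\{x\})$ is the
smallest saturated set containing $x$.

Apply the same operations, in the second factor, to the diagonal of
$U^\circ\times U^\circ$. Images and closures commute with passage to a general
fiber. So, for $x$ in a dense open subset $U'\subset U^\circ$, the closures of
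the $M_x$ in $X$ form a flat family of reduced subschemes. If $x\in U'$ and
$y\in M_x\cap U'$, then $M_y\subset M_x$, and equality holds by dimension. The
resulting map from $U'$ to the Hilbert scheme of $X$ is therefore constant on
the fibers of every $f_i$.

If $M_x\ne U^\circ$ for $x\in U'$, this map is not constant, since $x\in M_x$.
We then obtain a nonconstant rational function on $X$ which is constant on the
general fiber of every $\pi_i$. A component of its polar divisor dominates no
$B_i$, contrary to hypothesis.

{\em Step 2: density.}
Choose $K$, $S$ and a model of $U$ for which some $x\in U'$ is integral. By
Proposition~\ref{prop:sat}, applied to each $U_i$, the closure of the set of
integral points meets $U^\circ$ in a saturated set. By Step 1, integral points
are dense. We keep $K$, $S$ and the model fixed from now on.

{\em Step 3: covers.}
Let $\psi_j:Y_j\ra U$, $1\le j\le k$, be ramified covers. Let $\Omega_j$ be the
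set of integral points lifting to none of $Y_1(K),\dots,Y_j(K)$. We know that
$\Omega_0$ is dense. Assume that $\Omega_{j-1}$ is dense.

By purity, the branch locus of $\psi_j$ contains a divisor, which dominates
some $B_i$. The generic fiber of $Y_j\ra B_i$ is then a smooth integral curve,
ramified over the generic fiber of $U_i\ra B_i$. Its geometric components are
Galois conjugate, so all of them are ramified. By spreading out, the same
holds for $Y_j\times_UC\ra C$ whenever $C$ is a fiber of $U_i$ over a suitable
dense open subset of $B_i$.

Let $P\in\Omega_{j-1}$ lie on such a fiber $C$. Apply
Proposition~\ref{prop:curve}(b) to the pullbacks of $Y_1,\dots,Y_j$ to $C$.
The first $j-1$ satisfy the first alternative and the last satisfies the
second. Thus $C\cap\Omega_j$ is infinite, and $P$ lies in the closure of
$\Omega_j$. Such points $P$ are dense, so $\Omega_j$ is dense.
\end{proof}

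\begin{exam}\label{exam:enough}
The following varieties have enough conic bundles.
\begin{enumerate}
\item Complete flag varieties of semisimple groups, such as $(\bP^1)^n$. The
fibers of the $\bP^1$-bundles attached to the simple roots span $N_1$.
\item Del Pezzo surfaces of degree at most six. Write the surface as the
blow-up of $\bP^2$ at $r\ge3$ points, and take the pencils of lines through
these points. A curve of degree zero on all of them would have class
$d(H-\sum E_i)$ with $d\ge0$. Its anticanonical degree would be
$(3-r)d\le0$, which is impossible.
\item Products $X_1\times X_2$ of varieties with enough conic bundles. A prime
divisor cuts a nonzero divisor on a general slice $X_1\times\{x_2\}$ or on a
general slice $\{x_1\}\times X_2$.
\item Smooth Fano fourfolds of Picard rank greater than twelve. Casagrande
\cite{Cas} proved that these are products of two Del Pezzo surfaces. Each
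factor has Picard rank at least four, hence degree at most six.
\end{enumerate}
\end{exam}

\subsection{Surfaces}

The surfaces below will serve as multisections. Their potential density is
known \cite{Si,Be1,HT,Co2}, and is quickly recovered here.

\begin{prop}\label{prop:surf}
The following are potentially dense:
\begin{enumerate}
\item[(a)] $\bP^1\times\bP^1$, or a Del Pezzo surface of degree at most six,
minus an anticanonical divisor;
\item[(b)] $\bP^2$ minus a curve of degree at most two, or minus a cubic with
at worst nodes;
\item[(c)] an irreducible quadric surface minus a plane section;
\item[(d)] a $\bP^1$-bundle over $\bP^1$ minus a section and at most two
fibers.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) follows from Theorem~\ref{theo:whp}. For a smooth cubic $F=0$, apply
(a) to the cubic surface $w^3=F$ minus the plane $w=0$. A cubic with a node has
an equation $xyz+c(x,y)=0$, and after also removing $xy=0$ one is left with
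$\bG_m^2$. A curve of lower degree lies in a cubic with a node. This gives (b).

In (c), projection from a smooth point of the quadric lying on the plane
identifies an open subset with the complement of two lines in $\bP^2$, that
is, with $\bG_m\times\bA^1$. The surface in (d) also contains
$\bG_m\times\bA^1$.
\end{proof}

\section{Potential density for log Calabi--Yau threefolds}\label{sect:three}

\begin{prob}\label{prob:three}
Let $X$ be a smooth Fano threefold and $D$ an anticanonical divisor such that
$(X,D)$ is log canonical. Is $X\setminus D$ potentially dense?
\end{prob}

Corvaja and Zucconi \cite{CZu} answered this for several reducible divisors.
In $\bP^3$ they treat a quadric with two planes, two quadrics sharing a conic,
and a cubic and a plane sharing a line. They also treat certain unions of
hyperplane sections on other Fano threefolds. Teranishi \cite{Te} extended the
first of these cases to $\bP^n$. For boundaries of codimension two, see
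McKinnon and Roth \cite{MR}. By a theorem of Shokurov \cite{Sh}, a general $D$
is a smooth K3 surface, and this is the case of main interest.

We use the numbering and the descriptions of the families in the tables of
Mori and Mukai \cite{MM} (see also \cite[Chapter 12]{IP}). Family $\rho.n$ has
Picard rank $\rho$, and the family added in the erratum is 4.13. We write $Q$
for the smooth quadric threefold, $W\subset\bP^2\times\bP^2$ for the flag
threefold (2.32), and $V_7$ for the blow-up of $\bP^3$ at a point (2.35).
Throughout, $D\in|-K_X|$ and $U=X\setminus D$.

\subsection{Conic bundles with a multisection}

\begin{prop}\label{prop:basic}
Let $X$ belong to one of the families
$$2.2,\ 2.6,\ 2.18,\ 2.24,\ 2.32,\ 2.34,\ 2.35,\ 2.36,\ 3.1,\ 3.27,\ 3.31.$$
If $(X,D)$ is log canonical, then $U$ is potentially dense.
\end{prop}

\begin{proof}
{\em Families 2.6, 2.24, 2.32.} Here $X$ is a divisor of bidegree $(2,2)$,
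$(1,2)$ or $(1,1)$ in $\bP^2\times\bP^2$, or a double cover of $W$ branched
along an anticanonical divisor. Both projections to $\bP^2$ are conic bundles,
and their fibers span $N_1(X)_{\bQ}$. Theorem~\ref{theo:whp} applies.

{\em Families 3.1, 3.27.} Here $X$ is a double cover of $(\bP^1)^3$ branched
in tridegree $(2,2,2)$, or $(\bP^1)^3$ itself. Let $H_1,H_2,H_3$ be the
pullbacks of the point classes. The three projections to $\bP^1\times\bP^1$
are conic bundles. The sum of their fiber classes is
$\frac12(H_1+H_2+H_3)^2$, and $H_1+H_2+H_3$ is ample. Again
Theorem~\ref{theo:whp} applies.

{\em Families 2.2, 2.18, 2.34.} Here $X$ is a double cover of
$\bP^1\times\bP^2$ branched in bidegree $(2,4)$ or $(2,2)$, or
$\bP^1\times\bP^2$ itself. The map to $\bP^2$ is a conic bundle. A general
fiber $F$ of the map to $\bP^1$ dominates $\bP^2$. It is a Del Pezzo surface of
degree two, a smooth quadric, or a plane. The divisor $D|_F$ is anticanonical
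and $(F,D|_F)$ is log canonical. Now use Proposition~\ref{prop:surf} and
Corollary~\ref{coro:multi}.

{\em Families 2.35, 2.36, 3.31.} Here $X=\bP(\cO\oplus L)\ra B$, where $(B,L)$
is $(\bP^2,\cO(1))$, $(\bP^2,\cO(2))$ or $(\bP^1\times\bP^1,\cO(1,1))$. Let
$E\simeq B$ be the section with normal bundle $L^{-1}$. Then
$-K_X|_E=-K_B-L$ is $\cO(2)$, $\cO(1)$ or $\cO(1,1)$, respectively. If
$E\not\subset D$, then $E\setminus D$ is potentially dense by
Proposition~\ref{prop:surf}, and Corollary~\ref{coro:multi} applies.

Otherwise write $D=E+D'$. Then $D'|_E$ is anticanonical on $E$ and
$(E,D'|_E)$ is log canonical. So the open subset $B^\circ\subset B$
corresponding to $E\setminus D'$ is potentially dense. The divisor $D'$ has
degree one on the fibers. Over $B^\circ$ it is disjoint from $E$, hence
contains no fiber and is a section. Thus $U$ restricts to a $\bG_m$-torsor over
$B^\circ$. Spread this torsor out, and enlarge $S$ so that $\cO_S$ is
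principal. Over each integral point of $B^\circ$ the torsor is then trivial,
and so has infinitely many integral points.
\end{proof}

\begin{prop}\label{prop:irred}
Let $X$ belong to family 2.8, 2.13 or 3.2. If $D$ is a prime divisor, then $U$
is potentially dense.
\end{prop}

\begin{proof}
{\em Family 2.8.} There is a double cover $X\ra V_7$, branched along an
anticanonical divisor which meets the exceptional plane in a reduced conic.
The composite $X\ra V_7\ra\bP^2$ is a conic bundle. The preimage $E$ of the
exceptional plane is an irreducible quadric which dominates $\bP^2$, and
$-K_X|_E=\cO(1)$. Since $E$ is not ample, $E\ne D$. Apply
Proposition~\ref{prop:surf}(c) and Corollary~\ref{coro:multi}.

{\em Family 3.2.} Let $L$ be the tautological class on
$\bP(\cO\oplus\cO(-1,-1)^{\oplus2})$ over $\bP^1\times\bP^1$, and let
$Y\in|L|$. Then $X$ is a conic bundle in $|2L+\cO(2,3)|$ such that
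$E=X\cap Y$ is irreducible. Adjunction gives $-K_X=L+\cO(2,1)$. We have
$Y\simeq(\bP^1)^3$ and $L|_Y=\cO(-1,-1,1)$. So $E$ has tridegree $(0,1,2)$,
and $-K_X|_E$ is the restriction of $\cO(1,0,1)$. The first and third
projections identify $E$ with $\bP^1\times\bP^1$ and $-K_X|_E$ with
$\cO(1,1)$. The surface $E$ has normal bundle $\cO(-1,-1)$ and has degree two
over the base. We conclude as for 2.8.

{\em Family 2.13.} Here $X$ is the blow-up of $Q$ along a curve $C$ of degree
six and genus two, and the quadrics through $C$ define a conic bundle
$\pi:X\ra\bP^2$. The exceptional divisor is of no use as a multisection, by
Faltings' theorem, so we use a tangent hyperplane section instead.

Take a general point $c\in C$. The exceptional fiber $e$ over $c$ is not
contained in $D$, and $D\cdot e=1$. The tangent hyperplane $T_cQ$ does not
contain $C$, since otherwise the span of $C$ would lie in $Q$. The surface
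$Q\cap T_cQ$ is a cone over a smooth conic $\Lambda$, with vertex $c$. Blow up
the vertex and resolve the rational map to $X$. This gives a smooth surface
$\Sigma$, a conic bundle $\Sigma\ra\Lambda$, and a morphism $g:\Sigma\ra X$.

A general line of the cone meets $C$ only at $c$, and is not tangent to $C$.
Hence $-g^*K_X$ has degree $3-1=2$ on the general fiber. The section
$\Lambda_0\subset\Sigma$ lying over the vertex maps to $e$ by sending a
direction at $c$ to its class modulo $T_cC$. This is the projection of a smooth
plane conic from a point, so it has degree one or two. Therefore $g^*D$ is
defined, and $\Lambda_0\setminus g^*D$ is a Pell curve. By
Corollary~\ref{coro:multi}, $\Sigma\setminus g^*D$ is potentially dense.

Finally, $g(\Sigma)$ is the full pullback of a hyperplane section of $Q$. It
therefore meets the general fiber of $\pi$, and a second application of
Corollary~\ref{coro:multi} finishes the proof.
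\end{proof}

\subsection{Blow-ups along rational curves}

In each of the following families, $X$ carries a conic bundle and an
exceptional divisor $E$ which is a $\bP^1$-bundle over a smooth rational curve.

\begin{center}
\begin{tabular}{lll}
Family & $X$ is the blow-up of & Base\\ \hline
2.11 & a cubic threefold along a line & $\bP^2$\\
2.16 & an intersection of two quadrics along a conic & $\bP^2$\\
2.20 & the quintic Del Pezzo threefold along a twisted cubic & $\bP^2$\\
2.27 & $\bP^3$ along a twisted cubic & $\bP^2$\\
2.31 & $Q$ along a line & $\bP^2$\\
3.6 & $\bP^3$ along a line and a disjoint elliptic quartic & $\bP^1\times\bP^1$\\
3.25 & $\bP^3$ along two disjoint lines & $\bP^1\times\bP^1$
\end{tabular}
\end{center}

In 3.6 we take $E$ over the line, and in 3.25 over either line.

\begin{prop}\label{prop:ruled}
Let $X$ belong to one of these seven families. If $D$ contains at most two
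fibers of $E$, then $U$ is potentially dense. A general $D$ contains none.
\end{prop}

\begin{proof}
The divisor $D$ has degree one on the fibers of $E$ and does not contain $E$.
So $E\setminus D$ is potentially dense, by Proposition~\ref{prop:surf}(d). By
Corollary~\ref{coro:multi} it suffices to check that $E$ dominates the base of
the conic bundle.

In Picard rank two, $E$ would otherwise be numerically a positive multiple of
the pullback of a line. It would then be nef, which it is not. In 3.6 the
general fiber is the intersection of a plane through the line with a quadric
through the quartic, and it meets the line twice. In 3.25 the general fiber is
a line meeting both given lines.

For these families $|-K_X|$ has no base points \cite[\S2.4]{IP}. Containing a
given fiber of $E$ therefore imposes two conditions on $D$, while the fibers
depend on one parameter. This proves the last claim.
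\end{proof}

The next variety has no conic bundle, but a double cover of it has two.

\begin{prop}\label{prop:quadric}
Let $X$ be the blow-up of $Q$ along a smooth conic $C$ (family 2.29). If $D$
does not contain the exceptional divisor, then $U$ is potentially dense.
\end{prop}

\begin{proof}
Choose coordinates in which $Q$ is $z_0z_1=z_2^2-xy$ and $C$ is cut out by
$x=y=0$. Then $X\subset Q\times\bP^1$ is given by $y=tx$. Let $V$ be the base
change of $X\ra\bP^1$ to $\bG_m$ by $t=s^2$. It has equation
$$z_0z_1=(z_2-sx)(z_2+sx),$$
so $V\simeq\bP^1\times\bP^1\times\bG_m$. Let $V'\subset V$ be the preimage of
$U$. The class $-K_X$ restricts to the anticanonical class of each quadric
fiber. Hence both projections $V'\ra\bP^1\times\bG_m$ are Pell fibrations.

Choose $c\in C$ such that $e=\{c\}\times\bP^1$ is not contained in $D$. As
$D\cdot e=1$, the curve $\{s\in\bP^1:(c,s^2)\notin D\}$ is a Pell curve mapping
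to $U$. Let $\Omega\subset V'(K)$ be the set of points with integral image. For
suitable $K$ and $S$, it contains $(c,s)$ for infinitely many $s$. By
Proposition~\ref{prop:sat}, its closure is a union of fibers of both
projections. For each such $s$, the closure thus contains the fiber of the
first ruling through $(c,s)$, and then every fiber of the second ruling meeting
this one. So it contains $V'_s$. It follows that $\Omega$ is dense.
\end{proof}

\begin{coro}\label{coro:quadric}
The variety $U$ is potentially dense if $X$ belongs to family 3.10 and $D$ is
arbitrary, or if $X$ belongs to family 3.18 and $D$ is prime.
\end{coro}

\begin{proof}
In 3.10, $X$ is the blow-up of $Q$ along two disjoint conics, with exceptional
divisors $E_1$ and $E_2$. Intersecting a hyperplane through one conic with a
hyperplane through the other gives a covering family of conics $f$. They
satisfy $-K_X\cdot f=E_1\cdot f=E_2\cdot f=2$. So $-K_X-E_1-E_2$ is not
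effective, and we may assume that $E_1\not\subset D$. Contract $E_2$ and apply
Propositions~\ref{prop:bir} and~\ref{prop:quadric}.

In 3.18, $X$ is the blow-up of $\bP^3$ along a conic and a disjoint line. The
quadrics through the conic define a birational morphism $X\ra Q$, and they take
the line to a smooth conic $C$. Hyperplanes through $C$ correspond to planes
through the line, and this pencil has no base points on $X$. Hence $X$ maps
birationally onto the blow-up of $Q$ along $C$. The image of $D$ is prime and
anticanonical, so it does not contain the exceptional divisor. The same two
propositions apply.
\end{proof}

\subsection{The remaining families}

\begin{prop}\label{prop:table}
Let $X$ be a Fano threefold of Picard rank at least three which is not in one
of the families 3.1, 3.2, 3.6, 3.10, 3.18, 3.25, 3.27, 3.31. Then $X$ has a
birational morphism to one of the varieties of Proposition~\ref{prop:basic}.
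\end{prop}

\begin{proof}
The targets are as follows.

\begin{center}
\begin{tabular}{l|p{9.5cm}}
Target & Families\\ \hline
$\bP^1\times\bP^2$ & 3.3, 3.5, 3.8, 3.12, 3.15, 3.17, 3.21, 3.22, 3.28, 4.5,
4.10, 4.11, 5.3, and all of rank at least six\\
$W$ & 3.7, 3.13, 3.20, 3.24, 4.7\\
$V_7$ & 3.11, 3.14, 3.16, 3.19, 3.23, 3.26, 3.29, 3.30, 4.4, 4.9, 4.12, 5.1,
5.2\\
$(\bP^1)^3$ & 4.1, 4.3, 4.6, 4.8, 4.13\\
2.18 & 3.4\\
2.36 & 3.9\\
3.31 & 4.2
\end{tabular}
\end{center}

In most cases the description in \cite{MM} already presents $X$ as an iterated
blow-up of the target. This includes the products of $\bP^1$ with a blow-up of
$\bP^2$. It also includes 3.9 and 4.2, because 2.36 and 3.31 are the blow-ups at
the vertex of the cones over the Veronese surface and the quadric surface. We go
through the other cases.

Families 3.3, 3.17 and 4.1 consist of divisors in a product which have degree
one in a factor $\bP^1$; forget that factor. Family 3.8 consists of divisors in
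$\bF_1\times\bP^2$ of degree one on the rulings of $\bF_1$; use
$\bF_1\ra\bP^1$.

In 3.12, $\bP^3$ is blown up along a twisted cubic and a line. The quadrics
through the cubic give a map to $\bP^2$ whose general fibers are lines. The
pencil of planes through the given line has degree one on these fibers. In
3.15, $Q$ is blown up along a line and a conic. Argue in the same way with the
projection from the line and the pencil of hyperplanes through the conic.

In 3.20, $Q$ is blown up along two disjoint lines. In suitable coordinates $Q$
is $x_0x_2+x_1x_3+x_4^2=0$, and the projections from the lines are
$(x_0:x_1:x_4)$ and $(x_2:x_3:x_4)$. Together they map $X$ birationally onto
$W$. In 4.6, $\bP^3$ is blown up along three disjoint lines; use the three
pencils of planes.

In 3.19, $Q$ is blown up at two points not joined by a line of $Q$. Projection
from the first point is an isomorphism over a neighborhood of the image of the
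second, so $X$ maps to $V_7$. Family 4.4 consists of blow-ups of 3.19.

Finally, suppose that one blows up a smooth curve and then the exceptional fiber
over a point $p$. The ideal of $p$ becomes invertible, so the result maps to the
blow-up at $p$. Thus 4.9, 4.12 and 5.2 map to $V_7$, and 5.1 maps to 3.19.
\end{proof}

We can now assemble the main result.

\begin{theo}\label{theo:main}
Let $X$ be a smooth Fano threefold over a number field. Assume that its
geometric Picard rank is at least three, or that it belongs to one of the
families $2.n$ with
$$n\in\{2,6,8,11,13,16,18,20,24,27,29,31,32,34,35,36\}.$$
Then integral points on $(X,D)$ are potentially dense for every $D$ in a dense
Zariski open subset of $|-K_X|$. More precisely, each of the following suffices.
\begin{enumerate}
\item[(a)] In families 2.11, 2.16, 2.20, 2.27, 2.31, 3.6 and 3.25: $D$ contains
at most two fibers of the divisor $E$ of Proposition~\ref{prop:ruled}.
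\item[(b)] In families 2.8, 2.13, 2.29, 3.2 and 3.18: $D$ is geometrically
integral, for example smooth.
\item[(c)] In the other 56 families, and in particular whenever the Picard rank
is at least four: $(X,D)$ is log canonical.
\end{enumerate}
\end{theo}

\begin{proof}
Part (a) is Proposition~\ref{prop:ruled}. Part (b) follows from
Propositions~\ref{prop:irred} and~\ref{prop:quadric} and
Corollary~\ref{coro:quadric}. In (c), family 3.10 is covered by
Corollary~\ref{coro:quadric}, and the others by Propositions~\ref{prop:bir},
\ref{prop:basic} and~\ref{prop:table}. A general $D$ satisfies the relevant
condition, by Shokurov's theorem and Proposition~\ref{prop:ruled}.
\end{proof}

\begin{rem}
Let $\Delta$ be a smooth or nodal anticanonical curve on a Del Pezzo surface
$F$. Part (c) applies to $X=\bP^1\times F$ with
$D=\{0,\infty\}\times F+\bP^1\times\Delta$, where
$U=\bG_m\times(F\setminus\Delta)$. So Theorem~\ref{theo:main} contains
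\cite[Theorem 7.2]{HT} as the case of products.
\end{rem}

\subsection{Picard rank one}

Corollary~\ref{coro:fib} does not require the Pell curves to fiber $X$. It is
enough to have a potentially dense surface with one distinguished transverse
curve through its general point. Two classical threefolds contain a natural
candidate for such a surface. Consider the binary forms
$$\phi_{12}=xy(x^{10}+11x^5y^5-y^{10}),\qquad \phi_6=xy(x^4-y^4).$$
Let $X_n\subset\bP^n$ be the closure of the $\mathrm{PGL}_2$-orbit of $\phi_n$
in the projective space of forms of degree $n$. Mukai and Umemura \cite{MU}
proved that both are smooth Fano threefolds of Picard rank one. The first is
the Mukai--Umemura threefold, of degree 22, with $-K=\cO(1)$. The second is the
quintic Del Pezzo threefold, with $-K=\cO(2)$.

Below, $l$ and $m$ denote linear forms. Each $X_n$ contains the lines
$\Lambda_l=\{[l^{n-1}m]:[m]\in\bP^1\}$. These are the tangent lines of the
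rational normal curve $N=\{[l^n]\}$.

\begin{theo}\label{theo:rankone}
Let $D$ be an anticanonical divisor on $X_n$. Integral points on $(X_n,D)$ are
potentially dense in the following cases.
\begin{enumerate}
\item[(a)] $n=12$, and $D$ contains at most two of the lines $\Lambda_l$. This
holds for general $D$.
\item[(b)] $n=6$, and $D$ meets $N$ in at most two points. There are smooth
divisors $D$ with this property.
\end{enumerate}
\end{theo}

\begin{proof}
Define $g:\bP^1\times\bP^1\ra X_n$ by $g([l],[m])=[l^{n-1}m]$, and let
$\Sigma=g^{-1}(U)$. We first show that $\Sigma$ is potentially dense. In case
(a), $g^*D$ has bidegree $(11,1)$ and Proposition~\ref{prop:surf}(d) applies.
In case (b), it has bidegree $(10,2)$ and meets the diagonal in at most two
points. Then Corollary~\ref{coro:multi} applies to the first projection, with
the diagonal as multisection.

Let $B=\{(a,b)\in\bA^2:a\ne b\}$, and put $l=x+ay$ and $m=x+by$. Define a
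morphism $\nu:B\times\bP^1\ra\bP^n$ by sending $(a,b,[t_0:t_1])$ to
$$[lm(t_0^2l^{10}+11t_0t_1l^5m^5-t_1^2m^{10})]
\quad\text{or}\quad[lm(t_0l^4-t_1m^4)],$$
according as $n=12$ or $n=6$. For $t_0t_1\ne0$ this point is $[\phi_n(l,sm)]$,
where $s^5=t_1/t_0$, respectively $s^4=t_1/t_0$. Hence $\nu$ maps dominantly to
$X_n$. The fibers over $B$ map isomorphically to conics when $n=12$ and to lines
when $n=6$. In both cases these curves have anticanonical degree two. So
$V=\nu^{-1}(U)\ra B$ is a Pell fibration. The rational map
$([l],[m])\mapsto(a,b,[1:0])$ lifts $g|_\Sigma$ to $V$ and dominates $B$.
Corollary~\ref{coro:fib} shows that $U$ is potentially dense.

It remains to find the divisors. For $n=12$, containing a given line imposes two
conditions on $D$, so a general $D$ contains no $\Lambda_l$. For $n=6$, write
$N=\{[(\alpha x+\beta y)^6]\}$. Consider the quadrics whose restriction to $N$
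is a scalar multiple of $\alpha^6\beta^6$. The curve $N$ is projectively normal
and its ideal is generated by quadrics. Therefore the base locus of this system
consists of the two points $[x^6]$ and $[y^6]$. At each of them, some quadric
containing $N$ has nonzero differential on $X_6$. By Bertini's theorem, a
general member cuts out a smooth surface on $X_6$, which meets $N$ only at these
two points.
\end{proof}

Problem~\ref{prob:three} is not solved in full. Even for smooth $D$, the
following cases are left open.
\begin{enumerate}
\item The divisors excluded in Theorem~\ref{theo:main}(a). In Picard rank at
least three, these special divisors in families 3.6 and 3.25 are the only smooth
boundaries not covered.
\item Family 2.9, the blow-up of $\bP^3$ along a curve of degree seven and genus
five. It is a conic bundle, so one potentially dense multisection would suffice.
\item The other nineteen families of rank two, and the threefolds of rank one
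beyond Theorem~\ref{theo:rankone}. For $\bP^3$ minus a smooth quartic, we know
of no family of Pell curves to which Corollary~\ref{coro:fib} applies.
\end{enumerate}

\end{document}
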